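\documentclass[a4paper,11pt,oneside]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pres}[2]{\langle {#1}\ |\ {#2} \rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\begin{document}
\title{Abelianisations of cyclically presented groups without Baker's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Noferini and Williams proved that if $h(t)\neq\pm t$ is a non-constant, irreducible, non-cyclotomic integer polynomial of Mahler measure $\mu$, then $|\Res(h,t^n-1)|\geq c\mu^nn^{-d}$ for some constants $c,d>0$. They deduced that a defining word whose representer polynomial has such a factor gives only finitely many cyclically presented groups with free abelianisation. Their proof depends on Baker's lower bound for linear forms in logarithms. We give a short self-contained proof of both results, with the polynomial factor $n^{-d}$ intact. It consists of showing that one explicit matrix has full rank, by means of a Wronskian, and that it would be too close to a matrix of at most half that rank if the bound failed. No result from transcendence theory or Diophantine approximation is assumed.
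\end{abstract}

\noindent\textbf{Keywords:} cyclically presented group, LOG group, resultant, Mahler measure, interpolation determinant, Wronskian.

\noindent\textbf{MSC:} 20F05, 11J86 (primary); 11C20, 11J82, 11R06 (secondary).

\section{Introduction}

A word $w=w(x_0,\ldots,x_r)$ determines, for each $n\geq1$, the \emph{cyclically presented group}
\[G_n(w)=\pres{x_0,\ldots,x_{n-1}}{w(x_i,\ldots,x_{i+r})\ (0\leq i<n)},\]
subscripts being read modulo $n$. Its \emph{representer polynomial} is $f(t)=\sum_ia_it^i$, where $a_i$ is the exponent sum of $x_i$ in $w$. We put $g(t)=t^n-1$, let $z$ be the monic greatest common divisor of $f$ and $g$, and write $f=Fz$, $g=Gz$.

All resultants are taken in absolute value. Thus, for $p_1,p_2\in\Z[t]$ with $p_2$ monic, $\Res(p_1,p_2)$ is the non-negative integer $\prod_{p_2(\zeta)=0}|p_1(\zeta)|$. Irreducibility is meant in $\Z[t]$, and an irreducible polynomial is \emph{cyclotomic} if one (and so each) of its roots is a root of unity. The \emph{Mahler measure} of $h(t)=h_m\prod_{i=1}^m(t-\alpha_i)$ is $\mathcal{M}(h)=|h_m|\prod_{i}\max\{1,|\alpha_i|\}$.

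The abelianisation $G_n(w)^\mathrm{ab}$ is the additive group of $\Z[t]/\langle f,g\rangle$, and multiplication by $z$ gives an exact sequence
\[0\longrightarrow\Z[t]/\langle F,G\rangle\longrightarrow\Z[t]/\langle f,g\rangle\longrightarrow\Z[t]/\langle z\rangle\longrightarrow0 .\]
The group on the right is free abelian. As $g$ has simple roots, $F$ and $G$ have no common root, so the group on the left is finite, of order $\Res(F,G)$. This recovers a formula from \cite{NWCompanion}:
\begin{equation}\label{eq:torsion}
\text{the torsion subgroup of $G_n(w)^\mathrm{ab}$ has order $\Res(F,G)$.}
\end{equation}
Labelled Oriented Graph (LOG) groups have torsion-free abelianisation, so $G_n(w)$ can be one only if $\Res(F,G)=1$.

Let $h\neq\pm t$ be non-constant, irreducible and not cyclotomic. Odoni \cite{Odoni} and Cremona \cite{Cremona} showed that $\Res(h,g)=1$ for only finitely many $n$; for the growth of the same resultants in knot theory see \cite{GAS,Riley}. Noferini and Williams \cite[Theorem 2.5]{NW} obtained the quantitative form
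\begin{equation}\label{eq:main}
\Res(h,g)\geq c\,\mathcal{M}(h)^n\,n^{-d}
\end{equation}
and used it to extend the finiteness statement to $\Res(F,G)$ \cite[Corollary 2.7]{NW}. The difficulty in (\ref{eq:main}) lies entirely with the roots $\gamma$ of $h$ on the unit circle. By (\ref{eq:product}) below, (\ref{eq:main}) is equivalent to a lower bound for each $|\gamma^n-1|$ by a constant times a fixed power of $n$, so every proof has to establish such a bound. In \cite{NW} it is quoted from Baker's theory \cite[Theorem 3.1]{Baker}.

The easier substitutes for Baker's theorem do not give (\ref{eq:main}). Laurent's estimate for two logarithms \cite{Laurent} yields $\exp(-C\log^2n)$ in place of $n^{-d}$. Roth's theorem yields $e^{-\epsilon n}$, as does the effective theorem reproved by Calegari, Dimitrov and Tang \cite[Theorem 1.1]{CDT}. A power of $n$ is provided by Schneider's method with multiplicities, developed by Waldschmidt \cite{Waldschmidt} and specialised to two logarithms by Gouillon \cite{Gouillon}; this relies on multiplicity estimates on algebraic groups. Recently Chudnovsky \cite{Chudnovsky}, building on \cite{OpenAI}, has obtained very small irrationality exponents for quotients of logarithms, using an interpolation theorem in many variables.

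In this article we prove (\ref{eq:main}) directly, using linear algebra, Cauchy's inequality and the fact that a non-zero algebraic integer has norm at least $1$ in absolute value. The closest earlier arguments are those of \cite{Gouillon,Waldschmidt}, and our matrix is of the type used there. Estimating a non-zero minor from both sides is Laurent's method \cite{Laurent}. The Taylor coefficients of $(1+x)^s\log^a(1+x)$ are derivatives of binomial polynomials, whose use in this subject is due to Fel'dman (see \cite{Waldschmidt}); such expansions also occur in \cite{Chudnovsky,OpenAI}. Wronskians are a classical means of proving non-vanishing, going back to Thue, Siegel and Shidlovskii, and our way of counting their zeros by dimensions of subspaces is the one in \cite{GK}. Our contribution is the simplification. We fix the shape of the matrix so that the multiplicity estimate becomes a count of the zeros of a single polynomial in one variable, the analytic estimate becomes a count of monomials, and one inequality remains to be checked at the end. The price is a large value of $d$.

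In Section \ref{sec:circle} we prove the bound for $|\gamma^n-1|$ (Theorem \ref{thm:circle} and Corollary \ref{cor:circle}). In Section \ref{sec:resultants} we derive (\ref{eq:main}) from it (Theorem \ref{thm:main}) by the factorisation used in \cite{NW,Odoni}, and in Corollary \ref{cor:groups} we apply this to the groups $G_n(w)$.

\section{Powers of algebraic numbers on the unit circle}\label{sec:circle}

We write $[x^j]\phi$ for the coefficient of $x^j$ in a power series $\phi$, and $\log(1+x)=x-x^2/2+\cdots$.

\begin{theorem}\label{thm:circle}
Let $\theta\in(0,1)$ be irrational, suppose that $\gamma=e^{2\pi\ii\theta}$ is algebraic of degree $m$, and let $\nu$ be a positive integer such that $\nu\gamma$ is an algebraic integer. Let $q$ be a multiple of $8$ that exceeds $\nu$ and the moduli of all conjugates of $\gamma$, and satisfies $q>640\,m\log q$. Then
\[|\theta-p/n|>n^{-q^4}\]
for all coprime integers $p,n$ with $0\leq p\leq n$ and $n\geq e^{q^3}$.
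\end{theorem}

Two lemmas prepare the proof. The first will show that our matrix has full rank.

\begin{lemma}\label{lem:rank}
Let $q\geq1$ and $S\geq q^4$ be integers and put $T=q^3$, $J=2q^2S$. For $0\leq l<q^2$ let $\xi_l$ be distinct non-zero complex numbers and let $\mathcal{Y}_l\subset\C$ be pairwise disjoint sets of size $q^2$. Let $P\in\C[X,U,Y]$ have degree less than $S$ in $X$ and less than $T$ in each of $U$ and $Y$. If
\[P(\xi_l(1+x),\log(1+x),y)\equiv0\pmod{x^J}\]
for every $l$ and every $y\in\mathcal{Y}_l$, then $P=0$.
\end{lemma}

\begin{proof}
Suppose $P\neq0$. Let $V\subset\C[X,U]$ be the $\C$-span of the polynomials $P(X,U,y)$ with $y\in\C$, and let $V_l$ be the span of those with $y\in\mathcal{Y}_l$. Put $r=\dim V$ and $r_l=\dim V_l$. By Lagrange interpolation, any $T$ distinct values of $y$ suffice to span $V$. So $1\leq r\leq T$, and any $q$ of the spaces $V_l$ together span $V$. Dividing the $q^2$ indices $l$ into $q$ groups of $q$, we obtain
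\begin{equation}\label{eq:dimensions}
\sum_lr_l\geq qr .
\end{equation}

The space $\widehat V=\sum_{a=0}^{T-1}\partial_U^aV$ contains $V$ and is mapped into itself by $\partial_U$. Its dimension $\rho$ satisfies $\rho\leq rT\leq q^6\leq q^2S$. Choose a basis $P_1,\ldots,P_\rho$ of $\widehat V$ and put
\[D=X\partial_X+\partial_U,\qquad W(X,U)=\det\big(D^{i-1}P_j\big)_{1\leq i,j\leq\rho}.\]
A change of basis multiplies $W$ by a non-zero constant. The entire functions $P_j(e^v,v)$ are linearly independent, because the functions $v^ae^{sv}$ are. Their Wronskian is $W(e^v,v)$, and so $W\neq0$.

For $\lambda\in\C$ the substitution $U\mapsto U+\lambda$ commutes with $D$. It acts on $\widehat V$ as $\exp(\lambda\partial_U)$, which has determinant $1$ since $\partial_U$ is nilpotent. Hence $W(X,U+\lambda)=W(X,U)$, and $W$ is a polynomial in $X$ alone. As $D$ does not raise the degree in $X$, we have $\deg W<\rho S\leq rTS$.

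Now fix $l$ and take a basis whose first $r_l$ members lie in $V_l$. Under the substitution $X=\xi_l(1+x)$, $U=\log(1+x)$ the operator $D$ becomes $(1+x)\frac{d}{dx}$. So every entry in the first $r_l$ columns of the determinant vanishes at $x=0$ to order at least $J-\rho\geq q^2S$, and $W$ vanishes at $\xi_l$ to order at least $r_lq^2S$. Summing over $l$ and using (\ref{eq:dimensions}) gives $\deg W\geq rq^3S=rTS$, a contradiction.
\end{proof}

The second lemma is a standard bound for denominators, whose proof we include for completeness.

\begin{lemma}\label{lem:denominator}
For all integers $J,T\geq1$ there is a positive integer $\delta\leq4^{J(1+\log T)}$ such that $\delta\cdot[x^j]\log^a(1+x)\in\Z$ whenever $0\leq j\leq J$ and $0\leq a\leq T$.
\end{lemma}

\begin{proof}
Let $L(r)=\mathrm{lcm}(1,\ldots,r)$, with $L(0)=1$. Chebyshev's bound $L(r)\leq4^r$ follows by induction: for $r\geq2$, Legendre's formula shows that $L(r)$ divides $L(\lceil r/2\rceil)\binom{r}{\lfloor r/2\rfloor}$, and the binomial coefficient is at most $4^{\lfloor r/2\rfloor}$.

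The coefficient in question is a sum of terms $\pm1/(j_1\cdots j_a)$, where the $j_i$ are positive integers with sum $j$. If they are arranged in decreasing order then $j_i\leq J/i$, so $j_i$ divides $L(\lfloor J/i\rfloor)$. We may therefore take $\delta=\prod_{i=1}^TL(\lfloor J/i\rfloor)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:circle}]
Suppose that $|\theta-p/n|\leq n^{-q^4}$. Put
\[S=\lceil q\log n\rceil,\quad T=q^3,\quad J=2q^2S,\quad N=ST^2,\quad M=ST/8,\quad H=q^{q^2S}.\]
Then $S\geq q^4$, and $M$ is an integer with $T\leq M\leq q^4\log n$, so that
\begin{equation}\label{eq:close}
|\theta-p/n|\leq e^{-M}.
\end{equation}
Every loss below is a bounded power of $H=e^{q^2S\log q}$, to be set against the gain $e^{-M}=e^{-q^3S/8}$. Specifically, since $q\geq8$ and $S\geq q^4$, each of
\begin{equation}\label{eq:small}
\nu^{q^2S},\qquad n^T,\qquad(2q^2)^T,\qquad2^{J+S},\qquad2\pi q^2S\,2^S,\qquad2N
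\end{equation}
is at most $H$; for the second of these, note that $T\log n\leq q^2S$. Since $\log q\geq2$, the integer $\delta$ of Lemma \ref{lem:denominator} satisfies $\delta\leq4^{7q^2S\log q}\leq H^{10}$.

\medskip
\noindent\textbf{Step 1: a matrix of rank $N$.}
For integers $0\leq k,l<q^2$ let $y_{kl}=k+lp/n$. These numbers lie in $[0,2q^2]$, and they are distinct because $p,n$ are coprime and $n\geq q^2$. Write $u=\log(1+x)$, and let $A$ be the matrix with entries
\[A_{(j,k,l),(s,a,b)}=[x^j]\ \gamma^{ls}(1+x)^s\,u^a\,y_{kl}^{\,b}.\]
The rows are indexed by $0\leq j<J$, $0\leq k,l<q^2$, and the $N$ columns by $0\leq s<S$, $0\leq a,b<T$. The powers $\xi_l=\gamma^l$ are distinct, as $\theta$ is irrational. A vector $(c_{sab})$ in the kernel of $A$ gives a polynomial $\sum c_{sab}X^sU^aY^b$ that satisfies the hypotheses of Lemma \ref{lem:rank} with $\mathcal{Y}_l=\{y_{kl}:0\leq k<q^2\}$, and so is zero. Hence $A$ has a non-zero $N\times N$ minor $\Delta$.

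\medskip
\noindent\textbf{Step 2: a lower bound for $|\Delta|$.}
On the circle $|x|=1/2$ we have $|u|\leq\log2<1$ and $|1+x|<2$. Also $|\gamma'|^{ls}\leq H$ for each conjugate $\gamma'$ of $\gamma$. By Cauchy's inequality and (\ref{eq:small}), the entries of $A$ and all their conjugates have modulus at most $2^{J+S}\cdot H\cdot(2q^2)^T\leq H^3$. So the conjugates of $\Delta$ have modulus at most $N!\,H^{3N}\leq H^{4N}$.

Multiplication by $Q=\delta\,\nu^{q^2S}n^T\leq H^{12}$ turns every entry of $A$ into an algebraic integer of $\Q(\gamma)$. Taking the norm of the non-zero algebraic integer $Q^N\Delta$ gives $1\leq Q^{mN}|\Delta|\,H^{4(m-1)N}$, and hence
\begin{equation}\label{eq:lower}
|\Delta|\geq H^{-16mN}.
\end{equation}

\medskip
\noindent\textbf{Step 3: a nearby matrix of rank at most $N/2$.}
Let $E(v)=\sum_{r=0}^{M-1}v^r/r!$ and $v_{kl}=u+2\pi\ii\,y_{kl}$, and define a matrix $B$, with the same index sets as $A$, by
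\[B_{(j,k,l),(s,a,b)}=[x^j]\ E(sv_{kl})\,u^a\,y_{kl}^{\,b}.\]
The function being expanded is obtained by substituting $(v,y)=(v_{kl},y_{kl})$ in the polynomial $E(sv)(v-2\pi\ii y)^ay^b$. This polynomial depends only on the column, and has degree less than $M+T$ in $v$ and less than $2T$ in $y$. So all columns of $B$ lie in the span of the vectors
\[\big([x^j]\,v_{kl}^{\,\alpha}\,y_{kl}^{\,\beta}\big)_{(j,k,l)}\qquad(0\leq\alpha<M+T,\ \ 0\leq\beta<2T),\]
and $\mathrm{rank}(B)\leq2T(M+T)\leq4TM=N/2$.

To compare $A$ with $B$, let $|x|=1/2$. Since $e^{sv_{kl}}=e^{2\pi\ii lsp/n}(1+x)^s$, it follows from (\ref{eq:close}) that
\[\big|\gamma^{ls}(1+x)^s-e^{sv_{kl}}\big|\leq2\pi q^2S\,2^Se^{-M}\leq He^{-M}.\]
Since $|sv_{kl}|\leq S(1+4\pi q^2)\leq13q^2S$, we also have
\[\big|e^{sv_{kl}}-E(sv_{kl})\big|\leq e^{-M}\sum_{r\geq M}\frac{(13e\,q^2S)^r}{r!}\leq e^{-M}e^{36q^2S}\leq H^{18}e^{-M}.\]
By Cauchy's inequality the entries of $A-B$ have modulus at most $2^J(2q^2)^T(H+H^{18})e^{-M}\leq H^{21}e^{-M}$. Consequently those of $B$ have modulus at most $H^3+H^{21}\leq H^{22}$.

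\medskip
\noindent\textbf{Step 4: an upper bound for $|\Delta|$.}
Write $A=B+(A-B)$ and use linearity in each column to expand $\Delta$ as a sum of $2^N$ determinants. Any of these with more than $N/2$ columns from $B$ is zero. Each of the others has at least $N/2$ columns from $A-B$. Therefore
\[|\Delta|\leq2^NN!\,H^{22N}e^{-MN/2}\leq H^{23N}e^{-MN/2}.\]
Comparing this with (\ref{eq:lower}), we find
\[\frac{q^3S}{16}=\frac M2\leq(16m+23)\log H\leq40\,m\,q^2S\log q .\]
Thus $q\leq640\,m\log q$, contrary to the choice of $q$.
\end{proof}

\begin{corollary}\label{cor:circle}
Let $\gamma$ be an algebraic number with $|\gamma|\leq1$ that is not a root of unity. Then there are constants $c,d>0$ such that $|\gamma^n-1|\geq cn^{-d}$ for all $n\geq1$.
\end{corollary}

\begin{proof}
If $|\gamma|<1$ then $|\gamma^n-1|\geq1-|\gamma|$. Otherwise $\gamma=e^{2\pi\ii\theta}$ with $\theta\in(0,1)$ irrational. Choose $q$ as in Theorem \ref{thm:circle} and put $d=q^4$. The theorem covers all but finitely many reduced fractions in $[0,1]$, and none of the exceptions equals $\theta$. So there is $c>0$ with $|\theta-p/n|\geq cn^{-d}$ for all reduced fractions $p/n\in[0,1]$. The same then holds for unreduced fractions, since reduction lowers the denominator. Taking $p$ to be the integer nearest to $n\theta$, we get
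\[|\gamma^n-1|=2|\sin\pi(n\theta-p)|\geq4|n\theta-p|\geq cn^{-d}.\qedhere\]
\end{proof}

\section{Resultants and the torsion of $G_n(w)^\mathrm{ab}$}\label{sec:resultants}

We can now prove the theorem of Noferini and Williams.

\begin{theorem}[{\cite[Theorem 2.5]{NW}}]\label{thm:main}
Suppose that $h(t)\in\Z[t]$ has degree $m\geq1$, is irreducible, and is neither cyclotomic nor equal to $\pm t$. Then $\mu=\mathcal{M}(h)>1$, and there are $c,d>0$, depending only on $h$, such that
\[\Res(h,t^n-1)\geq c\mu^nn^{-d}\qquad\text{for all }n\geq1.\]
In particular, $\Res(h,t^n-1)=1$ holds for only finitely many $n$.
\end{theorem}

\begin{proof}
Write $h(t)=h_m\prod_{i=1}^m(t-\alpha_i)$. By hypothesis, no $\alpha_i$ is zero or a root of unity. Kronecker's theorem \cite{Kronecker} states that a non-zero algebraic integer whose conjugates all lie in the closed unit disc is a root of unity. If $\mu=1$ it would apply to $\alpha_1$, so $\mu>1$.

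Put $\gamma_i=\alpha_i$ if $|\alpha_i|\leq1$, and $\gamma_i=\alpha_i^{-1}$ otherwise. Then
\begin{equation}\label{eq:product}
\Res(h,t^n-1)=|h_m|^n\prod_{i=1}^m|\alpha_i^n-1|=\mu^n\prod_{i=1}^m|\gamma_i^n-1| .
\end{equation}
Applying Corollary \ref{cor:circle} to each factor gives the lower bound, which tends to infinity with $n$.
\end{proof}

Each factor $|\gamma_i^n-1|$ in (\ref{eq:product}) is at most $2$. So Theorem \ref{thm:main} conversely implies $|\gamma_i^n-1|\geq2^{1-m}cn^{-d}$, which is the equivalence mentioned in the introduction.

\begin{corollary}[{cf.\ \cite[Corollary 2.7]{NW}}]\label{cor:groups}
Let $f(t)\in\Z[t]$ be a non-zero polynomial with a factor $h(t)$ as in Theorem \ref{thm:main}. For each $n\geq1$ define $g,z,F,G$ as in the introduction. Then there are $c',d>0$ such that $\Res(F,G)\geq c'\mathcal{M}(h)^nn^{-d}$ for all $n$. Hence, for any $k$, only finitely many $n$ satisfy $\Res(F,G)\leq k$. If $f$ is the representer polynomial of $w$, then only finitely many of the groups $G_n(w)$ have free abelianisation, and so only finitely many are LOG groups.
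\end{corollary}

\begin{proof}
The polynomial $h$ is prime in $\Z[t]$ and has no root in common with $z$, so it divides $F$. Since $F$ and $G$ have no common root, $\Res(F/h,G)$ is a positive integer. Therefore
\[\Res(F,G)\geq\Res(h,G)=\frac{\Res(h,g)}{\Res(h,z)} .\]
The denominator is non-zero, and it is bounded independently of $n$ because $z$ is one of the finitely many monic divisors of $f$. Theorem \ref{thm:main} now gives the inequality, and the statements about groups follow from (\ref{eq:torsion}).
\end{proof}

\end{document}
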